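\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lie}{\mathfrak}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Locally conformally symplectic convexity beyond Lee type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a convexity theorem for twisted Hamiltonian actions of compact connected Lie groups on compact strict lcs manifolds. No assumption is made on the Lee form, on the lcs rank or on the zeros of the moment map. The moment cone is convex, rational and polyhedral, the symplectic moment map has connected non-zero level sets, and it induces an open map to the cone. The only exceptions are certain actions of tori of dimension one or two, which we describe. For contact manifolds, this extends the theorem of Chiang and Karshon to non-abelian groups and settles the two-dimensional case that they left open. We also construct an action of Lee type whose Lee form has zeros.
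\end{abstract}

\maketitle

\section{Introduction}

The moment map of a Hamiltonian torus action on a compact connected symplectic manifold has connected level sets, and its image is a convex polytope. This theorem of Atiyah \cite{At} and Guillemin--Sternberg \cite{GS} was extended by Kirwan \cite{Ki} to all compact connected groups, the image being intersected with a Weyl chamber. One way of proving such statements, due to Condevaux, Dazord and Molino \cite{CDM}, is to check them near each orbit and then apply a \emph{local-global principle} for proper maps, see \cite{HNP,BK}.

In contact geometry the polytope is replaced by a cone. Lerman \cite{Le} proved its convexity for tori of dimension at least three when the moment map has no zero, and Chiang and Karshon \cite{CK} removed the latter assumption. They left open the case of a two-dimensional torus whose moment map has a zero \cite[Remark 1.5]{CK}. For non-abelian groups, Lin and Sjamaar \cite{LS} obtained a contact convexity theorem under a cleanness condition on the action.

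This paper deals with \emph{locally conformally symplectic (lcs)} manifolds $(M,\omega,\theta)$, a class containing the products of contact manifolds with a circle. A twisted Hamiltonian action on $M$ has two moment maps. The \emph{twisted moment map} $\mu$ is defined on $M$ and depends on the choice of $\omega$ in its conformal class. The \emph{symplectic moment map} $\hat\mu$ is defined on the minimal symplectic covering $\hat M$ and is conformally invariant.

Belgun, Goertsches and Petrecca \cite{BGP} considered torus actions \emph{of Lee type}, which means that $\mu(M)$ lies in an affine hyperplane missing the origin. Their main theorem says that $\mu$ is then an open map with connected level sets onto a convex polytope. They also proved the convexity of $\hat\mu$ for such actions when the lcs rank is one, and that of its image in higher rank when $\theta$ has no zero. They left open whether the image of $\hat\mu$ is always a cone, and whether $\theta$ can have zeros for an action of Lee type. Chen, Sjamaar and Yang \cite{CSY} extended the results of \cite{BGP} to non-abelian groups. Their main theorem allows non-compact manifolds with proper moment map, and again assumes the Lee type condition.

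This condition is restrictive. It is not conformally invariant, it excludes zeros of $\mu$, and it never holds for a semisimple group preserving $\omega$ \cite[Section 3]{CSY}. We show that on compact manifolds it can be dropped.

Let $G$ be a non-trivial compact connected Lie group and $\lie t^*_+$ a closed Weyl chamber. Let $q\colon\lie g^*\to\lie t^*_+$ send each point to the point of $\lie t^*_+$ in its coadjoint orbit. We put
\[
\psi=q\circ\mu,\qquad \hat\psi=q\circ\hat\mu,\qquad C=\R_{\ge0}\cdot\psi(M),
\]
and call $C$ the \emph{moment cone}. For a torus, $\psi=\mu$ and $\hat\psi=\hat\mu$. We call an effective action \emph{exceptional} if
\begin{itemize}
\item $G=S^1$ and $\mu$ changes sign, or
\item $G=T^2$, $\mu$ has no zero, and $\mu(M)$ lies in no closed half-plane bounded by a line through the origin.
\end{itemize}

\begin{thm}\label{thm:main}
Consider an effective twisted Hamiltonian action of $G$ on a compact connected strict lcs manifold $M$. Suppose that it is not exceptional, as is automatic unless $G$ is $S^1$ or $T^2$. Then the following hold.
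\begin{enumerate}
\item $C$ is a convex rational polyhedral cone, and $C=\hat\psi(\hat M)\cup\{0\}$.
\item The level set $\hat\mu^{-1}(v)$ is connected for every $v\ne0$.
\item The map $\hat\psi\colon\hat M\to C$ is open.
\item The map $\psi/|\psi|$ is an open surjection with connected level sets from $M\setminus\mu^{-1}(0)$ onto the intersection of $C$ with the unit sphere.
\end{enumerate}
\end{thm}

Actions of Lee type are never exceptional, so Theorem \ref{thm:main} contains the main theorem of \cite{BGP} and the compact case of that of \cite{CSY}, see Corollary \ref{cor:lee}. It also contains the theorem of \cite{CK}, extends it to non-abelian groups and settles its missing case, see Corollary \ref{cor:contact}.

Neither kind of exception can be omitted, and the zero level set can be disconnected (Examples \ref{ex:exceptional} and \ref{ex:zero}). We describe the exceptional actions in Theorem \ref{thm:exceptional}. It follows that $\hat\psi(\hat M)\cup\{0\}=C$ for \emph{every} twisted Hamiltonian action, which answers the first question of \cite{BGP} mentioned above. The following theorem answers the second.

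\begin{thm}\label{thm:zeros}
There is a compact connected strict lcs manifold of dimension six which has negative Euler characteristic and carries a twisted Hamiltonian circle action of Lee type. In particular, the Lee form of every lcs form on this manifold has zeros.
\end{thm}

The obstacle to proving Theorem \ref{thm:main} is that the level sets of $\hat\mu$ need not be compact when the lcs rank exceeds one or when $\mu$ has a zero. We do not try to restore properness. Instead, we use the deck transformations to show that the local convexity of $\hat\psi$ holds \emph{uniformly}: at a point $x$, it holds on a scale proportional to $|\hat\psi(x)|$. This uniformity is enough for a local-global principle away from the origin.

\medskip

The paper is organized as follows. Section \ref{sec:prelim} collects the facts that we quote. Section \ref{sec:locglob} is purely topological and contains the core of the argument (Lemma \ref{lem:uniform} and Theorem \ref{thm:top}). In Section \ref{sec:convex} we prove Theorem \ref{thm:main}, draw consequences for the twisted moment map and treat the exceptional actions. Section \ref{sec:contact} specializes to contact manifolds. Section \ref{sec:examples} contains the examples and the proof of Theorem \ref{thm:zeros}.

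\section{Preliminaries on lcs manifolds and moment maps}\label{sec:prelim}

Throughout, $M$ is a compact connected manifold with a non-degenerate $2$-form $\omega$ satisfying $d\omega=\theta\wedge\omega$. The \emph{Lee form} $\theta$ is closed, and we assume that the structure is \emph{strict}, i.e., that $\theta$ is not exact. We write $d_\theta=d-\theta\wedge\cdot$. Our conventions are those of \cite{BGP}.

The \emph{minimal covering} $p\colon\hat M\to M$ is the smallest connected covering on which $\theta$ becomes exact, say $p^*\theta=d\lambda$. Its deck group $\Gamma$ is non-trivial, and $\lambda\circ\gamma=\lambda+\rho(\gamma)$ for an injective homomorphism $\rho\colon\Gamma\to\R$. The rank of $\Gamma$ is the \emph{lcs rank}. The form $\omega_0=e^{-\lambda}p^*\omega$ is symplectic.

\subsection{Twisted Hamiltonian actions}
An action of $G$ on $M$ is \emph{twisted Hamiltonian} if there is a smooth map $\mu\colon M\to\lie g^*$ with $\iota_{\bar\xi}\omega=d_\theta\mu^\xi$ for all $\xi\in\lie g$. Here $\bar\xi$ is the fundamental vector field of $\xi$. The action is \emph{of Lee type} if $\iota_{\bar\xi}\omega=-\theta$ for some $\xi\in\lie g$. We use the following facts from \cite[Sections 3 and 4]{BGP}, see also \cite{HR}.

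\begin{prop}\label{prop:facts}
Consider a twisted Hamiltonian action of $G$ on $M$.
\begin{enumerate}
\item The map $\mu$ is unique. In particular, the action is of Lee type if and only if $\mu^\xi\equiv1$ for some $\xi\in\lie g$.
\item If $\omega$ is replaced by $e^g\omega$, then $\theta$ becomes $\theta+dg$ and $\mu$ becomes $e^g\mu$.
\item The conformal class of $\omega$ contains a $G$-invariant form. For such a form, $\mu$ is equivariant and $\theta(\bar\xi)=0$ for all $\xi\in\lie g$.
\item The action lifts to a Hamiltonian action of $G$ on $(\hat M,\omega_0)$, with equivariant moment map $\hat\mu=e^{-\lambda}\,\mu\circ p$.
\end{enumerate}
\end{prop}

By (2), Theorem \ref{thm:main} depends only on the conformal class, so we take $\omega$ to be invariant. We fix an invariant scalar product on $\lie g^*$. As $q$ commutes with multiplication by positive numbers, we have
\begin{equation}\label{eq:equiv}
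\hat\psi=e^{-\lambda}\,\psi\circ p,\qquad \hat\psi\circ\gamma=e^{-\rho(\gamma)}\hat\psi\quad\text{for }\gamma\in\Gamma.
\end{equation}

\subsection{Local convexity}
Let $E$ be a finite-dimensional Euclidean vector space. We count the empty set as connected.

\begin{defi}
A continuous map $f\colon X\to E$ is \emph{fully convex} if $f(X)$ is convex, the level sets of $f$ are connected, and $f\colon X\to f(X)$ is open. A \emph{patch} for $f$ is a non-empty open set $U\subset X$ such that $f|_U$ is fully convex.
\end{defi}

A convex cone in $\lie t^*$ is \emph{rational polyhedral} if it is generated by finitely many elements of the weight lattice. The only input from symplectic geometry in the proof of Theorem \ref{thm:main} is the following result of Knop \cite[Theorems 2.2, 2.3 and 5.1]{Kn}, which builds on work of Sjamaar \cite[Theorem 6.5]{Sj}.

\begin{thm}\label{thm:knop}
Let $\Phi$ be an equivariant moment map for an action of $G$ on a symplectic manifold, not necessarily compact, and let $f=q\circ\Phi$. For every point $x$ there are a convex rational polyhedral cone $K_x\subset\lie t^*$ and a patch $U\ni x$ for $f$ such that $f(U)$ is an open subset of $f(x)+K_x$.
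\end{thm}

\section{A local-global principle without properness}\label{sec:locglob}

In this section $X$ is a manifold and $f\colon X\to E$ is continuous. We write $B(v,r)$ for an open ball and $[v,w]$ for a segment. Two elementary facts will be used repeatedly.
\begin{enumerate}
\item[(F1)] Suppose that $f\colon X\to f(X)$ is open with connected level sets, and let $P\subset f(X)$. Then $f\colon f^{-1}(P)\to P$ is open with connected level sets. If $P$ is connected, so is $f^{-1}(P)$. If $P$ is dense in $f(X)$, then $f^{-1}(P)$ is dense in $X$.
\item[(F2)] If $O$ is an open subset of a patch, then $f(O)$ is locally closed in $E$. Indeed, it is the image of a locally compact space under a continuous open map, hence locally compact.
\end{enumerate}

\subsection{Good balls}
\begin{defi}
An open ball $B\subset E$ is \emph{good} if, for every connected component $W$ of $f^{-1}(B)$, the map $f|_W$ is fully convex and $f(W)$ is closed in $B$. These components are the \emph{sheets} over $B$. Two points $x,y\in X$ are \emph{linked} if they lie in the same connected component of $f^{-1}([f(x),f(y)])$.
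\end{defi}

By (F1), every open ball contained in a good ball is good. Also by (F1), two points over a good ball are linked if and only if they lie in the same sheet.

The next proposition is a theorem of Tietze--Nakajima type. Its proof uses the classical device of shortening a broken line, compare \cite{BK}. Another local-global principle for maps that are not closed was given by Rump and Santoso \cite{RS}.

\begin{prop}\label{prop:locglob}
Let $\Omega\subset E$ be an open convex set covered by good balls, and let $Y$ be a connected component of $f^{-1}(\Omega)$. Then any two points of $Y$ are linked, $f|_Y$ is fully convex, and $f(Y)$ is closed in $\Omega$.
\end{prop}

\begin{proof}
Let $x,y\in Y$. The connected set $Y$ is a union of sheets over good balls contained in $\Omega$. Hence there is a finite sequence in $Y$ from $x$ to $y$ in which consecutive points lie in a common sheet. Let $K\subset\Omega$ be the convex hull of the images of these points. As $K$ is compact, there is $\varepsilon>0$ such that $B(v,2\varepsilon)$ is good for all $v\in K$.

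By a \emph{chain} we mean a sequence $x=x_0,x_1,\dots,x_N=y$ in $f^{-1}(K)$ such that $x_{i-1}$ and $x_i$ are linked and $|f(x_i)-f(x_{i-1})|\le\varepsilon$ for all $i$. Sheets have convex images, so the sequence above can be refined to a chain. We fix its length $N$.

We claim that the tuples $(f(x_0),\dots,f(x_N))$ coming from chains form a closed subset of $K^{N+1}$. Let $(x^n_i)_i$ be chains with $f(x_i^n)\to v_i$ as $n\to\infty$. Starting with $x_0=x$, we construct points $x_i\in f^{-1}(v_i)$ such that $x_i$ is linked to $x_{i-1}$, and to $x_i^n$ for all large $n$. Given $x_{i-1}$, let $W$ be its sheet over $B=B(v_{i-1},2\varepsilon)$. For large $n$, both $f(x^n_{i-1})$ and $f(x^n_i)$ lie in $B$, so $x^n_{i-1}\in W$ and then $x_i^n\in W$. Since $v_i\in B$ and $f(W)$ is closed in $B$, there is $x_i\in W$ with $f(x_i)=v_i$. It is linked to every point of $W$, as required. For $i=N$ we can take $x_N=x_N^n=y$. This proves the claim.

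Consequently, some chain of length $N$ minimizes $\sum_i|f(x_i)-f(x_{i-1})|^2$. For $0<i<N$, the points $x_{i-1},x_i,x_{i+1}$ lie in one sheet over $B(f(x_i),2\varepsilon)$. This sheet contains a point over the midpoint of $f(x_{i-1})$ and $f(x_{i+1})$, and replacing $x_i$ by that point gives another chain. By minimality, $f(x_i)$ is that midpoint. Thus all $f(x_i)$ lie on $[f(x),f(y)]$, and $x$ and $y$ are linked.

In particular, $f(Y)$ is convex. Moreover, for every good ball $B\subset\Omega$, the set $Y\cap f^{-1}(B)$ is empty or a single sheet. Hence $f|_Y$ has connected level sets and is open onto its image, and this image is closed in $\Omega$.
\end{proof}

\subsection{Homothetic maps}
\begin{defi}
We call $f\colon X\to E$ \emph{homothetic} if $X$ is a connected Riemannian manifold covered by patches, and there is a group $\Gamma$ of isometries of $X$ such that
\begin{itemize}
\item $\Gamma\cdot Q=X$ for some compact set $Q\subset X$, and
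\item for every $\gamma\in\Gamma$ there is $c_\gamma>0$ with $f\circ\gamma=c_\gamma f$.
\end{itemize}
It is \emph{strictly homothetic} if moreover $c_\gamma\ne1$ for some $\gamma$.
\end{defi}

The following lemma replaces properness. For a compact component of a level set, patches are glued in a similar way in \cite[Proposition 17]{BK} and \cite[Section 4]{CK}. Here infinitely many patches have to be glued over one ball.

\begin{lemma}\label{lem:uniform}
If $f$ is homothetic, then every $v\in E\setminus\{0\}$ is the center of a good ball.
\end{lemma}

\begin{proof}
The group $\Gamma$ maps patches to patches. As $Q$ is compact, there is therefore $\varepsilon>0$ such that every ball of radius $3\varepsilon$ in $X$ lies in a patch. We call the open balls of radius $\varepsilon$ in $X$ \emph{small}. Any two small balls that meet lie in a common patch.

For $x\in Q$, let $O_x$ be the small ball centered at $x$. By (F2) there is $r_x>0$ such that $f(O_x)$ meets $B(f(x),2r_x)$ in a relatively closed set. Finitely many of the sets $O_x\cap f^{-1}(B(f(x),r_x))$ cover $Q$. Let $r$ be the least of the corresponding numbers $r_x$, and choose $\delta\in(0,1)$ with $\delta\max_Q|f|\le r$. Then every $y\in Q$ has the following property:
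\begin{itemize}
\item[($*$)] $y$ lies in a small ball $O$ such that $f(O)$ meets $B(f(y),\delta|f(y)|)$ in a relatively closed set.
\end{itemize}
This property is invariant under $\Gamma$, so it holds for all $y\in X$.

Put $B=B(v,\delta|v|/3)$, and write $S^B=S\cap f^{-1}(B)$ for $S\subset X$. If $f(y)\in B$, then $|f(y)|>2|v|/3$, and so $B\subset B(f(y),\delta|f(y)|)$. By ($*$), the set $f^{-1}(B)$ is thus covered by the family $\mathcal O$ of those small balls $O$ for which $f(O^B)=f(O)\cap B$ is non-empty and closed in $B$.

Let $O\in\mathcal O$ and let $U$ be any patch containing $O$. The set $f(O^B)$ is non-empty, open and closed in the convex set $f(U^B)$. Hence
\begin{equation}\label{eq:same}
f(O^B)=f(U^B).
\end{equation}
In particular, $f(O^B)$ is convex and $f\colon O^B\to f(O^B)$ is open. Since $U^B$ is connected by (F1), $O^B$ lies in a single component of $f^{-1}(B)$.

Let $W$ be such a component. It is a union of sets $O^B$ with $O\in\mathcal O$, and any two of them are joined by a finite sequence of such sets in which consecutive ones meet. Suppose that $O_1^B$ and $O_2^B$ meet, and let $U\supset O_1\cup O_2$ be a patch. By \eqref{eq:same}, $f(O_1^B)=f(O_2^B)$. For $w$ in this set, $f^{-1}(w)\cap O_1$ and $f^{-1}(w)\cap O_2$ are non-empty subsets of the connected set $f^{-1}(w)\cap U\subset W$.

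It follows that $f(W)=f(O^B)$ for each $O^B\subset W$, and that the level sets of $f|_W$ are connected. Thus $f(W)$ is convex and closed in $B$, and $f\colon W\to f(W)$ is open.
\end{proof}

From now on, a \emph{half-space} is an open half-space whose boundary contains the origin. By Lemma \ref{lem:uniform}, Proposition \ref{prop:locglob} applies to a homothetic map over every half-space.

\begin{thm}\label{thm:top}
Let $f\colon X\to E$ be strictly homothetic, and suppose that $f(X)$ spans $E$. Assume one of the following:
\begin{enumerate}
\item[(a)] $\dim E\ge3$;
\item[(b)] $\ell\circ f\ge0$ for some non-zero linear function $\ell$ on $E$;
\item[(c)] $\dim E=2$ and $f$ has a zero.
\end{enumerate}
Then $C=f(X)\cup\{0\}$ is a closed convex cone, $f^{-1}(v)$ is connected for all $v\neq0$, and $f\colon X\to C$ is open.
\end{thm}

\begin{proof}
\emph{Step 1: removing small sets.}
If two patches $U,U'$ meet, then $f(U\cap U')$ is a non-empty open subset of both convex sets $f(U)$ and $f(U')$. So these have the same affine hull. As $X$ is connected, the affine hull of each $f(U)$ is that of $f(X)$. The latter is invariant under a non-trivial dilation, so it contains $0$ and equals $E$. Thus $f(U)$ has non-empty interior for every patch $U$.

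Let $Z\subset E$ be a closed set which lies in a subspace of codimension two or, in case (b), in $\{\ell\le0\}$. We claim that
\begin{equation}\label{eq:remove}
X\setminus f^{-1}(Z)\text{ is connected and dense in }X.
\end{equation}
For a patch $U$, the set $\operatorname{int}f(U)\setminus Z$ is connected and dense in $f(U)$, hence so is $f(U)\setminus Z$. By (F1), $U\setminus f^{-1}(Z)$ is connected and dense in $U$. By density, two such sets meet whenever the corresponding patches do, and \eqref{eq:remove} follows. In particular, $X'=X\setminus f^{-1}(0)$ is connected and dense in all three cases.

We also note that, by (F2) and (F1), every zero of $f$ lies in a patch $U$ such that
\begin{equation}\label{eq:tip}
f(U)\text{ is a relatively closed subset of an open ball }B\text{ centered at }0.
\end{equation}

\emph{Step 2: $f^{-1}(H)$ is connected for every half-space $H$.}
Consider first the cases (a) and (b), and suppose that $f^{-1}(H)\ne\emptyset$. Choose $x\in f^{-1}(H)$. In case (b) we require $\ell(f(x))>0$, which is possible by \eqref{eq:remove}. The set
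\[
D=X\setminus f^{-1}(\R_{\le0}\,f(x))
\]
contains $f^{-1}(H)$ and is connected by \eqref{eq:remove}. For $y\in D$ there is a half-space $H'$ containing $f(x)$ and $f(y)$. By Proposition \ref{prop:locglob}, a point of $f^{-1}(H')$ is linked to $x$ if and only if it lies in the component of $x$ in $f^{-1}(H')$. So the points of $D$ linked to $x$ form an open and closed subset of $D$. It contains $x$, hence it is all of $D$. In particular, every point of $f^{-1}(H)$ is linked to $x$, and $f^{-1}(H)$ is connected.

In case (c), fix a zero of $f$ and take $U$ and $B$ as in \eqref{eq:tip}. For a half-space $H$, the set $U\cap f^{-1}(H)$ is connected. Let $Y_H$ be the component of $f^{-1}(H)$ containing it, with $Y_H=\emptyset$ if it is empty. We claim that, for any two half-spaces $H$ and $H'$,
\begin{equation}\label{eq:YH}
Y_H\cap f^{-1}(H')\subset Y_{H'}.
\end{equation}
Let $x$ belong to the left-hand side. Since $f(U)$ is convex and contains $0$, the origin lies in the closure of $f(U)\cap H\subset f(Y_H)$. By Proposition \ref{prop:locglob}, $f(Y_H)$ is convex and closed in $H$, so it contains the half-open segment $I=(0,f(x)]$. Moreover, $f(U)\cap H$ is non-empty, open and closed in the convex set $f(Y_H)\cap B$, hence equal to it. Therefore the set $Y_H\cap f^{-1}(I)$ meets $U$. This set is connected by (F1), contains $x$ and lies in $f^{-1}(H')$. This proves \eqref{eq:YH}.

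By \eqref{eq:YH}, the union of all the sets $Y_H$ meets each $f^{-1}(H)$ exactly in $Y_H$. So it is open and closed in $X'$. It contains $U\cap X'\neq\emptyset$, hence it equals $X'$. Thus $f^{-1}(H)=Y_H$ is connected.

\emph{Step 3: conclusion.}
By Step 2 and Proposition \ref{prop:locglob}, $f$ is fully convex on each $f^{-1}(H)$, and $C\cap H$ is closed in $H$. Hence $C$ is closed, the non-zero level sets are connected, and $f\colon X'\to C$ is open. The convex set $C\cap H$ is invariant under a non-trivial dilation and its inverse, so it is a union of rays. Thus $C$ is a cone.

Let $v,w\in C$. If $0\notin[v,w]$, then $v$ and $w$ lie in a common half-space, so $[v,w]\subset C$. If $0\in[v,w]$, then $[v,w]=[v,0]\cup[0,w]\subset C$. Thus $C$ is convex.

Finally, consider a zero of $f$ and take $U$ and $B$ as in \eqref{eq:tip}. The set $C\setminus\{0\}=f(X')$ is connected, and $C$ is a cone, so $(C\cap B)\setminus\{0\}$ is connected. Its subset $f(U\cap X')$ is non-empty, open and closed. Hence $f(U)=C\cap B$, and $f\colon U\to C$ is open.
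\end{proof}

\section{Convexity of the symplectic moment map}\label{sec:convex}

We equip $\hat M$ with the lift of a Riemannian metric on $M$. By Theorem \ref{thm:knop} and \eqref{eq:equiv}, the map $\hat\psi$ is strictly homothetic.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $E\subset\lie t^*$ be the span of $\hat\psi(\hat M)$. If $\mu^\xi\equiv0$ then $\bar\xi=0$, so by effectiveness $\hat\mu(\hat M)$ spans $\lie g^*$.

If $G$ is a torus, then $E=\lie t^*$, and the action is non-exceptional precisely when one of (a), (b), (c) in Theorem \ref{thm:top} holds. If $G$ is not abelian, then some value of $\hat\mu$, hence some value of $\hat\psi$, is not fixed by the coadjoint action. So some simple coroot does not vanish on $E$. It is non-negative on $\lie t^*_+$, and (b) holds.

Thus Theorem \ref{thm:top} applies. The set $\hat\psi(\hat M)\cup\{0\}$ is a closed convex cone, which equals $C$ by \eqref{eq:equiv}, and (3) holds.

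For $v\in\lie t^*_+\setminus\{0\}$, the set $\hat\psi^{-1}(v)\cong G\times_{G_v}\hat\mu^{-1}(v)$ is connected. The coadjoint stabilizer $G_v$ is connected, so $\hat\mu^{-1}(v)$ is connected as well. By equivariance, (2) follows.

Let $S$ be the unit sphere. By (3) and (F1), the map $\hat\psi/|\hat\psi|$ is an open surjection from $\hat M\setminus\hat\mu^{-1}(0)$ onto $C\cap S$ with connected level sets. It equals $(\psi/|\psi|)\circ p$, which gives (4).

It remains to see that $C$ is rational polyhedral. Let $x\in\hat M$ and $v=\hat\psi(x)$. By (3) and Theorem \ref{thm:knop}, the sets $C$ and $v+K_x$ coincide near $v$. Since $C$ is a convex cone, this gives
\begin{equation}\label{eq:Kx}
K_x=\R_{\ge0}\,(C-v)=C+\R v.
\end{equation}
So $K_x=v+K_x$ contains $C$ and coincides with it on an open neighborhood of $v$. Finitely many of these neighborhoods cover $C\cap S$. The intersection $C'$ of the corresponding cones $K_x$ is a convex rational polyhedral cone containing $C$, and $C\cap S$ is non-empty, open and closed in $C'\cap S$. If $C'$ is not a line, then $C'\cap S$ is connected and $C=C'$. Otherwise $C$ is a rational line or a rational ray.
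\end{proof}

\begin{rem}
By \eqref{eq:Kx}, $C=K_x$ for every zero $x$ of $\hat\mu$. The moment cone of a non-exceptional action is therefore determined by the germ of the action along any one orbit in the zero level set.
\end{rem}

\subsection{The image of the twisted moment map}
We first recover the main theorem of \cite{BGP} and the compact case of \cite[Theorem 1.1]{CSY}, the latter formulated in terms of $\psi$.

\begin{corol}\label{cor:lee}
For an effective action of Lee type, the conclusions of Theorem \ref{thm:main} hold, and $\psi$ is an open map with connected level sets onto a convex polytope.
\end{corol}

\begin{proof}
Let $\mu^\xi\equiv1$. As $\mu^\xi>0$, the action is not exceptional. Since $\mu$ is equivariant and its image spans $\lie g^*$, the element $\xi$ is central. Hence $\psi(M)$ is the intersection of $C$ with the hyperplane $\langle\cdot,\xi\rangle=1$. This set is compact, so it is a convex polytope. Radial projection maps it homeomorphically onto $C\cap S$, and the claim follows from Theorem \ref{thm:main}(4).
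\end{proof}

In general, the convexity of $\mu(M)$ depends on the choice of $\omega$, see \cite[Section 7]{BGP}. For tori we can decide exactly when a good choice exists.

\begin{corol}
Consider an effective twisted Hamiltonian action of a torus on $M$. The conformal class of $\omega$ contains an invariant form with convex twisted moment image if and only if $\mu$ has a zero or the action is of Lee type for some invariant form in this class.
\end{corol}

\begin{proof}
If $\mu(M)$ is convex and does not contain $0$, then $\mu^\xi>0$ for some $\xi$, and the action is of Lee type for $\omega/\mu^\xi$. Conversely, the Lee type case is Corollary \ref{cor:lee}, and for a circle $\mu(M)$ is always an interval.

So assume that the torus has dimension at least two and that $\mu(z)=0$. Then the action is not exceptional. The form $\theta$ vanishes on the orbit directions, so it has an invariant primitive on a tubular neighborhood of the orbit of $z$. After an invariant conformal change we may thus assume that $\theta=0$ near $z$. Then $\lambda$ is constant near a lift of $z$, and Theorem \ref{thm:main}(3) gives $r>0$ such that $\mu(M)$ contains $C_r=\{v\in C: |v|\le r\}$.

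Choose a smooth function $g>0$ on $[0,\infty)$ with $g=1$ near $0$, $g(r)=1$ and $sg(s)\le r$ for all $s$. The twisted moment map of $g(|\mu|)\,\omega$ is $g(|\mu|)\,\mu$, and its image is the convex set $C_r$.
\end{proof}

\subsection{Exceptional actions}
For $G=T^2$ we identify $\lie t^*$ with $\C$. Contact examples of the phenomena below are analyzed in \cite[Section 10]{CK}.

\begin{thm}\label{thm:exceptional}
For an exceptional action, one of the following holds.
\begin{enumerate}
\item $G=S^1$, $\hat\mu(\hat M)=\R$, and $\hat\mu$ is fully convex on each connected component of $\hat M\setminus\hat\mu^{-1}(0)$.
\item $G=T^2$ and $\hat\mu=\exp\circ F$, where $F\colon\hat M\to\R+i[a,b]$ is a continuous open surjection with connected level sets, and $b-a>\pi$.
\item $G=T^2$ and $\hat\mu=\exp\circ F$, where $F\colon\hat M\to\C/2\pi ik\Z$ is a continuous open surjection with connected level sets, and $k\ge0$ is an integer.
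\end{enumerate}
In all cases, $\hat\mu(\hat M)\cup\{0\}=C$.
\end{thm}

In case (2), $C$ is not convex if $b-a<2\pi$, and some level set is disconnected if $b-a\ge2\pi$. In case (3), $\hat\mu$ is an open map onto $\C\setminus\{0\}$, and each of its non-empty level sets has $k$ components (infinitely many if $k=0$). Hence an exceptional $T^2$-action satisfies conclusions (1)--(3) of Theorem \ref{thm:main} if and only if it is of type (3) with $k=1$.

\begin{proof}
If $G=S^1$, then $\hat\mu(\hat M)$ is an interval with $0$ in its interior. It is invariant under a non-trivial dilation, so it is $\R$. The rest of (1) is Proposition \ref{prop:locglob} applied to the two open half-lines.

Let $G=T^2$. Let $\Lambda\subset\R+2\pi i\Z$ be the group of periods of the closed form $d\mu/\mu-\theta$, whose pull-back to $\hat M$ is $d\hat\mu/\hat\mu$. Let $M'\to M$ be the covering defined by the kernel of the period homomorphism. Its deck group is $\Lambda$. The real parts of the periods are the periods of $-\theta$, so $\Lambda\ne0$ and $\hat M=M'/(\Lambda\cap i\R)$. On $M'$ we can write the pull-back of $\hat\mu$ as $e^F$, with $F\circ\gamma=F+\gamma$ for $\gamma\in\Lambda$. Put $\varphi=\Im F$.

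The image $P$ of a patch for $\hat\mu$ is convex and misses $0$, so it carries a continuous logarithm. Hence the patch lifts to $M'$, and $e^F$ is homothetic. On a lifted patch, $\varphi$ is the composition of $e^F$ with a branch of the argument on $P$. The level sets of this branch are intersections of $P$ with rays, hence connected. The branch is also open onto its image, being strictly monotone along each segment whose endpoints have different arguments. So $e^\varphi\colon M'\to\R$ is homothetic too. By Proposition \ref{prop:locglob} with $\Omega=(0,\infty)$, it is fully convex. In particular, $\varphi^{-1}(J)$ is connected for every interval $J$.

Let $J$ be an open interval of length $\pi$ meeting $I=\varphi(M')$, and let $H$ be the half-plane $\exp(\R+iJ)$. Then $\varphi^{-1}(J)$ is a connected component of $(e^F)^{-1}(H)$. By Proposition \ref{prop:locglob}, $e^F$ is fully convex on it. We denote its image by $P_J$. It follows that $F$ has connected level sets and is open onto its image.

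We claim that $\Lambda\cap\R\ne0$. Otherwise, the imaginary part embeds $\Lambda$ in $2\pi\Z$, so $\Lambda=\Z\gamma$ with $\Im\gamma\neq0$. As $M$ is compact, $\varphi\colon M'\to\R$ is then proper and surjective. So $P_J$ meets every ray of $H$, and its closure is a compact convex subset of $\C\setminus\{0\}$. This closure meets both boundary rays of $H$, so it contains $0$, a contradiction.

Thus each convex set $P_J$ is invariant under a non-trivial dilation and its inverse, and is a union of rays. Therefore $F(M')=\R+iI$.

If $\Lambda\subset\R$, then $M'=\hat M$ and $\varphi$ descends to $M$, so $I=[a,b]$. Here $b-a>\pi$ because the action is exceptional, and we obtain (2). Otherwise $I=\R$. Writing $\Lambda\cap i\R=2\pi ik\Z$ and dividing by this group, we obtain (3).
\end{proof}

\section{The moment map of contact manifolds}\label{sec:contact}

Let $G$ act effectively on a compact connected manifold $N$, preserving a contact form $\alpha$. The \emph{contact moment map} is
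\[
\Psi\colon N\times\R_{>0}\to\lie g^*,\qquad \Psi^\xi(x,r)=r\,\alpha(\bar\xi_x).
\]
On $M=N\times S^1$, let $\theta$ be the angular form of the circle and put $\omega=-d_\theta\alpha$. This is a strict lcs structure. By Cartan's formula, the action on the first factor is twisted Hamiltonian with $\mu^\xi=\alpha(\bar\xi)$. The minimal covering is $N\times\R$, and $\hat\mu=\Psi$ with $r=e^{-\lambda}$. Theorem \ref{thm:main} therefore gives the following.

\begin{corol}\label{cor:contact}
Suppose that $G$ is non-abelian, or that $G$ is a torus of dimension at least three, or that $G=T^2$ and $\Psi$ has a zero. Then $(\operatorname{im}\Psi\cap\lie t^*_+)\cup\{0\}$ is a convex rational polyhedral cone, $q\circ\Psi$ is an open map to this cone, and the non-zero level sets of $\Psi$ are connected.
\end{corol}

The second case is the theorem of Chiang and Karshon. The third is the one left open in \cite[Remark 1.5]{CK}.

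\section{Examples}\label{sec:examples}

The first two examples show that Theorem \ref{thm:main} is sharp. They are products $N\times S^1$ as in Section \ref{sec:contact}.

\begin{example}[Exceptional actions]\label{ex:exceptional}
These examples are known, see \cite{Le,CK,Is}. Let $T^2$ act on the first two factors of $N=T^3$, and let
\[
\alpha=\cos(k\vartheta_3)\,d\vartheta_1+\sin(k\vartheta_3)\,d\vartheta_2,\qquad k\ge1.
\]
Then $\hat\mu=e^{-\lambda+ik\vartheta_3}$, which is case (3) of Theorem \ref{thm:exceptional}. The first circle alone has moment map $e^{-\lambda}\cos(k\vartheta_3)$, whose non-zero level sets have $k$ components.

Next, write the points of $N=S^3$ as $(e^{i\vartheta_1}\cos s,e^{i\vartheta_2}\sin s)$ with $0\le s\le\pi/2$. Let $(g_1(s),g_2(s))$ be a curve in $\R^2\setminus\{0\}$ which equals $(\cos^2s,\sin^2s)$ near $0$ and $-(\cos^2s,\sin^2s)$ near $\pi/2$. Suppose that its argument increases from $0$ to $3\pi/2$, with positive derivative for $0<s<\pi/2$. Then $g_1d\vartheta_1+g_2d\vartheta_2$ is a $T^2$-invariant contact form. Its moment cone is a non-convex sector of angle $3\pi/2$, which is case (2).
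\end{example}

\begin{example}[Disconnected zero level sets]\label{ex:zero}
For tori, examples are given in \cite[Section 10]{CK}. The following one works for any $G$ of dimension at least two. McDuff \cite{Mc2} constructed a compact connected exact symplectic manifold $(W,d\beta)$ whose boundary is disconnected and whose Liouville field $\nu$ points outwards along it. Using a collar, choose $g\colon W\to[0,1]$ with $g^{-1}(1)=\partial W$, $dg(\nu)\ge0$ everywhere and $dg(\nu)>0$ on $\partial W$. Put
\[
N=\{(w,\eta)\in W\times T^*G: g(w)+|\eta|^2=1\}.
\]
This is a closed connected hypersurface transverse to the Liouville field of the product, hence a contact manifold. The group $G$ acts freely on it by left translations. The moment map vanishes exactly where $\eta=0$, that is, on the disconnected set $\partial W\times G$.
\end{example}

\subsection{An action of Lee type with fixed points}
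The construction below is modeled on McDuff's non-Hamiltonian symplectic circle action with fixed points \cite{Mc1}. There, Hamiltonian pieces with reduced space $T^4$ are arranged periodically along the real line. Here we arrange them along $(0,\infty)$, periodically up to scale.

\begin{proof}[Proof of Theorem \ref{thm:zeros}]
\emph{Step 1: a building block.}
Let $A=\C^2/\Z[i]^2$ and $\sigma=2\pi\Re(dz_1\wedge dz_2)$. Let $L\to A$ be a very ample line bundle with a Hermitian metric of positive curvature. On the complement of the zero section put $\alpha=\Im\partial\log|u|^2$, where $u\in L$. This form is the pull-back of a connection form on the unit circle bundle $S(L)$, and $d\alpha=-\omega_L$ for a K\"ahler form $\omega_L$ on $A$. We suppress pull-backs from the notation.

By Bertini's theorem, there is a holomorphic section $s$ of $L^2$ vanishing transversally along a smooth curve $Z$. By adjunction, $\chi(Z)=-Z\cdot Z<0$. Consider the smooth complex threefold
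\[
Y=\{(u,v)\in L_a\oplus L_a: a\in A,\ uv=s(a)\},
\]
with its projection $\pi\colon Y\to A$ and the function $h=\frac12(|u|^2-|v|^2)$. Let $V$ generate the circle action $(e^{-i\vartheta}u,e^{i\vartheta}v)$. Its fixed point set $\{u=v=0\}$ is a copy of $Z$.

The Hopf map $(u,v)\mapsto(uv,h)$ from $\C^2$ to $\C\times\R$ is proper and surjective, its level sets are the orbits, and it is a submersion away from $0$. Hence $(\pi,h)\colon Y\to A\times\R$ is proper and surjective, its level sets are the orbits, and it is a submersion away from $Z$. The maps $(u/|u|,h)$ and $(v/|v|,h)$ identify $\{h>0\}$ with $S(L)\times(0,\infty)$ and $\{h<0\}$ with $S(L)\times(-\infty,0)$.

Let $\alpha_u$ and $\alpha_v$ be the copies of $\alpha$ on the two summands, so that $\alpha_u(V)=-1$ and $\alpha_v(V)=1$. The forms $|u|^2\alpha_u$ and $|v|^2\alpha_v$ are smooth on all of $Y$. The closed invariant form
\[
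\kappa=\omega_L+\tfrac12d(|u|^2\alpha_u+|v|^2\alpha_v)=\omega_L+\tfrac i2\partial\bar\partial(|u|^2+|v|^2)
\]
is K\"ahler near $Z$ and satisfies $\iota_V\kappa=dh$. We have
\begin{align*}
\kappa&=d((h-1)\alpha_u)+d\eta_+&&\text{on }\{h>0\},& \eta_+&=\tfrac12|v|^2(\alpha_u+\alpha_v),\\
\kappa&=-d((h+1)\alpha_v)+d\eta_-&&\text{on }\{h<0\},& \eta_-&=\tfrac12|u|^2(\alpha_u+\alpha_v).
\end{align*}
On these sets the forms $\eta_\pm$ are smooth, invariant and vanish on $V$. Let $b$ be a smooth function equal to $0$ on $(-\infty,\frac14]$ and to $1$ on $[\frac12,\infty)$, and put
\[
\kappa'=\kappa-d(b(h)\eta_+)-d(b(-h)\eta_-).
\]
This form is closed, invariant and K\"ahler near $Z$, and $\iota_V\kappa'=dh$. It equals $d((h-1)\alpha_u)$ for $h\ge\frac12$ and $-d((h+1)\alpha_v)$ for $h\le-\frac12$.

\emph{Step 2: gluing.}
For $n\in\Z$, let $Y_n$ be a copy of the compact connected manifold $\{|h|\le1\}$. We equip it with the form $(-2)^n\kappa'$ and the function
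\[
t=3\cdot2^n+(-2)^nh,\qquad t(Y_n)=[2^{n+1},2^{n+2}].
\]
We glue $Y_n$ to $Y_{n+1}$ by the identity map of $\{h=(-1)^n\}$, where $t=2^{n+2}$ on both sides. Near this hypersurface we use the coordinates $(u/|u|,t)$ if $n$ is even and $(v/|v|,t)$ if $n$ is odd. In these coordinates the form is given on both sides by
\[
(-1)^n\,d\bigl((t-2^{n+2})\alpha\bigr).
\]
We obtain a connected manifold $\hat Y$ with a circle action generated by $V$, invariant smooth maps $\pi\colon\hat Y\to A$ and $t\colon\hat Y\to(0,\infty)$, and a closed invariant form $\hat\kappa$ with $\iota_V\hat\kappa=dt$. The map $(\pi,t)$ is a submersion away from the fixed points. The shift $\gamma\colon Y_n\to Y_{n+2}$ is equivariant, preserves $\pi$, and multiplies $t$ and $\hat\kappa$ by $4$.

\emph{Step 3: the form $\hat\kappa+mt\sigma$ is non-degenerate for large $m$.}
Because of $\gamma$, it suffices to check this on the compact set $Y_0\cup Y_1$. On a neighborhood of each fixed curve, one of $\pm\hat\kappa$ is K\"ahler for the complex structure $J$ of $Y$. As $\sigma$ is the real part of a $(2,0)$-form, $\sigma(w,Jw)=0$ for all tangent vectors $w$. So $\hat\kappa+mt\sigma$ is non-degenerate on this neighborhood for every $m$.

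Away from the fixed points, $\iota_V(\hat\kappa\wedge\sigma^2)=dt\wedge\sigma^2\ne0$. Since $\sigma^3=0$, we have
\[
(\hat\kappa+mt\sigma)^3=3m^2t^2\,\hat\kappa\wedge\sigma^2+O(m).
\]
For large $m$ this has no zero on the compact complement of the neighborhoods above. We fix such an integer $m$.

\emph{Step 4: twisting.}
The class $[\sigma/2\pi]$ is integral. So there is a principal circle bundle $P\to A$, with generator $R$, carrying a connection form $\beta$ with $d\beta=m\sigma$. Let $\hat M$ be the quotient of $\hat Y\times_AP$ by the free circle action generated by $V+R$. The closed invariant form $\hat\kappa+d(t\beta)$ is annihilated by $V+R$, so it descends to a closed form $\omega_0$ on $\hat M$. The field $V$, the function $t$ and the shift $\gamma$ descend as well, and
\[
\iota_V\omega_0=dt,\qquad\gamma^*\omega_0=4\omega_0,\qquad t\circ\gamma=4t.
\]
Given $a\in A$, choose a local section of $P$ that is horizontal at $a$. It identifies $\hat M$ equivariantly with $\hat Y$ over a neighborhood of $a$, and $\omega_0$ with $\hat\kappa+mt\sigma$ at the points over $a$. By Step 3, $\omega_0$ is symplectic.

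The form $\omega=\omega_0/t$ descends to an lcs form on the compact connected manifold $M=\hat M/\langle\gamma\rangle$. Its Lee form $\theta=-dt/t$ has the period $\log4$, so it is not exact. We have $\iota_V\omega=-\theta=d_\theta1$, so the circle action is twisted Hamiltonian and of Lee type. Its fixed point set consists of two copies of $Z$, hence $\chi(M)=2\chi(Z)<0$. In particular, every $1$-form on $M$ has a zero.
\end{proof}

\end{document}
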